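\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\OK}{O(K^{-\infty})}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Topological Derivative Imaging of Elastic Inclusions\\ of Finite Size and Arbitrary Contrast}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine what the topological derivative computes when an elastic inclusion is neither small nor weak. All multiple scattering and mode conversion are retained. We prove that the pressure-wave imaging functional, averaged over a frequency band, converges at high frequency to the fraction of lines through the search point that meet the inclusion. This holds for cavities, for rigid inclusions, and for every inclusion that is slower than the background. With an average over many octaves, it holds for every stiffness tensor and almost every value of the density. The coefficients may be anisotropic and merely measurable, and no convexity or nontrapping condition is imposed. The limit attains its maximum exactly on the visual hull of the inclusion, which is the inclusion itself in the convex case. We also show that visible boundary points are resolved at the scale of the wavelength, and we estimate the effects of measurement and medium noise.
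\end{abstract}

\section{Introduction}

We study the imaging of an inclusion in a homogeneous isotropic elastic solid from the waves that it scatters. In nondestructive testing and seismic exploration, such an inclusion is often many wavelengths across and very different from its surroundings.

A widely used one-step method is based on the topological derivative (TD) \cite{GB,Feijoo}. One places an infinitesimal trial inclusion at a search point and records the first-order decrease of the data misfit. Essentially the same correlation serves as the indicator in reverse time migration \cite{CCH} and in direct sampling \cite{Liu}. In computations it outlines large and strong scatterers. Its definition, which involves only an infinitesimal perturbation of the background, does not explain why.

For an inclusion of vanishing size, the method was justified by Ammari, Garnier, Jugnon and Kang \cite{AGJK} in the scalar case, and by Ammari, Bretin, Garnier, Jing, Kang and Wahab \cite{ABGJKW} in elasticity. The latter separate pressure from shear waves and obtain an image proportional to the squared imaginary part of a Green function; see \cite{Abbas} for far-field data. For finite size, Bellis, Bonnet and Cakoni \cite{BBC}, Bonnet and Cakoni \cite{BC}, and Bonnet \cite{Bonnet} study the sign of the TD and its decay away from the scatterer. Their sign results restrict a combination of size, contrast and frequency. Positivity and decay are also known for the indicators in \cite{CCH,Liu}. These properties do not identify a shape. Guzina and Pourahmadian \cite{GP} explain the high-frequency behavior for convex impenetrable obstacles within the Kirchhoff approximation. To our knowledge, the image of a general strongly scattering inclusion has not been determined.

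This paper addresses localization, resolution and stability for such inclusions, with no approximation of the scattered field. Let $\I_K$ be the normalized complex TD functional for pressure waves in a band of frequencies of order $K$. Its real part is the TD for a dissipative trial inclusion. Our main result is that, for an inclusion $D$,
\begin{equation}\label{main}
\I_K(z)\longrightarrow m(z):=\text{the fraction of lines through $z$ that meet $D$}.
\end{equation}
Theorem \ref{thm:slow} proves \eqref{main} for cavities, rigid inclusions and all inclusions slower than the background, with a rate that is uniform in the material. Theorem \ref{thm:all} removes the restriction on the contrast: after averaging over octaves, \eqref{main} holds for every stiffness tensor and almost every density. Thus the limit does not depend on the material, and $\{m=1\}$ is the visual hull of $D$, a notion from computer vision \cite{Laurentini}. Theorem \ref{thm:res} shows that visible parts of the boundary, concave or not, are imaged at the scale of the wavelength.

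The proofs never follow rays through the inclusion. Conservation of energy alone shows that waves scattered away from the forward direction contribute little in mean square. The mechanism resembles velocity averaging \cite{GLPS}. Forward waves are then controlled by causality, in the spirit of the time-dependent treatment of cross sections by Enss and Simon \cite{ES}. For a fast inclusion causality is not enough. We show that averaging over the density acts as an absorption, an idea that goes back to the optical model of the nucleus \cite{FPW}, and that different octaves are almost orthogonal as functions of the density. The shadow term in \eqref{main} is related to the classical diffraction peak \cite{MT}, and the boundary profile to Majda's reflection formula \cite{Majda}. Both of those works concern smooth obstacles.

Section \ref{sec:form} sets up the scattering problem. Section \ref{sec:TD} defines the functional and splits it into forward and non-forward parts. Sections \ref{sec:loc}, \ref{sec:res} and \ref{sec:stab} treat localization, resolution and stability. Section \ref{sec:concl} states what remains open.

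\section{Mathematical formulation}\label{sec:form}

\subsection{Preliminaries and notation}

Let $d\in\{2,3\}$. The unit sphere $\Sp\subset\R^d$ carries the uniform probability measure $d\theta$, and $B_R$ is the ball of radius $R$ about the origin. The background has density $1$ and Lam\'e parameters with $\mu_0>0$ and $d\lambda_0+2\mu_0>0$. We choose units so that its wave speeds are
\[
c_P=\sqrt{\lambda_0+2\mu_0}=1,\qquad c_S=\sqrt{\mu_0}<1 .
\]

The inclusion is an open set $D$ with $\overline D\subset B_R$. The radius $R$ may be taken as large as desired. The displacement satisfies
\begin{equation}\label{wave}
\Pc u:=\rho\,u_{tt}+\beta u_t-\nabla\cdot\big(\CC e(u)\big)=0,\qquad e(u)=\tfrac12(\nabla u+\nabla u^T).
\end{equation}
The coefficients are real, bounded and measurable. The tensor $\CC$ has the usual symmetries and is uniformly positive definite on symmetric matrices, $\rho$ has a positive lower bound, and $\beta\ge0$. The lossless case is $\beta=0$. Outside $D$, the operator $\Pc$ equals the lossless background operator $\Pc_0$. The largest local wave speed is defined by
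\[
c(x)^2=\rho(x)^{-1}\max_{|\xi|=|v|=1}\CC(x)(\xi\otimes v):(\xi\otimes v),
\]
so $c=1$ outside $D$. We also allow a Lipschitz domain $D$ to be a \emph{cavity} or a fixed \emph{rigid inclusion}. Then \eqref{wave} holds in $\R^d\setminus\overline D$ with zero traction or zero displacement, and all spatial integrals are over that set.

The energy is $\|u(t)\|_E^2=\int\big(\rho|u_t|^2+\CC e(u):e(\bar u)\big)dx$, with inner product $\ip{\cdot}{\cdot}_E$. We use the standard estimate
\begin{equation}\label{energy}
\|w(t)\|_E\le\|w(t_0)\|_E+\int_{t_0}^t\|\rho^{-1/2}\Pc w(t')\|_{L^2}\,dt',\qquad t\ge t_0 .
\end{equation}

Let $\ell(z,\theta)=z+\R\theta$. For a function $b$ on $\Sp$, put
\[
m[b](z)=\int_{\{\theta:\ \ell(z,\theta)\cap D\ne\emptyset\}}b(\theta)\,d\theta,\qquad m=m[1].
\]
Our only geometric assumption is that
\begin{equation}\label{G}
\text{almost every line that meets $\overline D$ also meets $D$.}
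\end{equation}
Every Lipschitz domain satisfies \eqref{G}. Indeed, a line of direction $\theta$ that touches $\overline D$ without entering $D$ does so at a point where the tangent plane either does not exist or contains $\theta$. By the area formula, these points project onto a null subset of $\theta^\perp$.

\subsubsection*{Statement of the problem}
\emph{Compute the TD image formed from the waves scattered by $D$, and decide which features of $D$ it reveals.}

\subsection{The scattering operator}

For an amplitude $a\in C_c^\infty((0,\infty)\times\Sp)$ with values in complex $d$-vectors, let $a_P=(a\cdot\theta)\theta$ and $a_S=a-a_P$. The corresponding free wave is
\[
u_a(t,x)=\gamma_d\sum_{\alpha\in\{P,S\}}c_\alpha^{-d/2}\iint\omega^{(d-3)/2}a_\alpha(\omega,\theta)\,e^{i\omega(\theta\cdot x/c_\alpha-t)}\,d\theta\,d\omega .
\]
By Plancherel's theorem, $\gamma_d>0$ can be chosen so that its background energy is $\|a\|^2=\iint|a|^2d\theta\,d\omega$. A scalar amplitude $a$ always stands for the pressure amplitude $a\theta$.

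Let $\zeta\in C_c^\infty(\R^d)$ equal $1$ near $\overline D$, and put $f_a=\Pc_0(\zeta u_a)=[\Pc_0,\zeta]u_a$. This source is supported in $\operatorname{supp}\nabla\zeta$. Integration by parts in $\omega$ shows that it decays rapidly in $t$. The total field is
\begin{equation}\label{total}
u=u[a]=(1-\zeta)u_a+w,\qquad \Pc w=f_a,
\end{equation}
where $w$ is given by Duhamel's integral from $t=-\infty$. It solves $\Pc u=0$ and approaches $u_a$ in energy as $t\to-\infty$. By \eqref{energy}, this property determines $u$ up to a field of zero energy, so the choice of $\zeta$ is immaterial. Moreover,
\begin{equation}\label{dt}
\|u[a](t)\|_E\le\|a\|,\qquad \partial_tu[a]=u[-i\omega a].
\end{equation}

\begin{lem}\label{lem:S}
There is a measurable family of contractions $S(\omega)$ on vector-valued $L^2(\Sp)$ such that the operator $(Sa)(\omega,\cdot)=S(\omega)a(\omega,\cdot)$ satisfies
\[
\ip{Sa}{a'}=\lim_{t\to+\infty}p(t),\qquad p(t):=\ip{u[a](t)}{(1-\zeta)u_{a'}(t)}_E .
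\]
Furthermore,
\begin{equation}\label{IS}
\ip{(I-S)a}{a'}=\iint\partial_tu[a]\cdot\overline{f_{a'}}\,dx\,dt .
\end{equation}
\end{lem}

\begin{proof}
The field $v=(1-\zeta)u_{a'}$ vanishes near $\overline D$ and satisfies $\Pc_0v=-f_{a'}$. Hence
\begin{equation}\label{pprime}
p'(t)=-\int\partial_tu[a]\cdot\overline{f_{a'}}\,dx,\qquad p(-\infty)=\ip{a}{a'} .
\end{equation}
So $p(+\infty)$ exists, and by \eqref{dt} its modulus is at most $\|a\|\|a'\|$. This defines a contraction $S$ satisfying \eqref{IS}. By invariance under time translations, $S$ commutes with multiplication by $e^{i\omega t}$ for every $t$. It therefore acts separately at each frequency.
\end{proof}

Up to normalization, $I-S(\omega)$ is the usual far-field operator; see \cite{LP} for the classical theory. We take $S$ as the data.

\section{Imaging finite-size inclusions using TD}\label{sec:TD}

\subsection{Topological derivative of the far-field misfit}

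Place in the background a small trial inclusion $D'$ at $z$, with added density $\rho'$ and damping $\beta'$. Let $S'$ be its scattering operator, and let a subscript $PP$ denote the pressure-to-pressure block. The small-volume expansion \cite{ABGJKW,Abbas} reads
\[
I-S'_{PP}(\omega)\simeq2\pi\gamma_d^2\,|D'|\,\omega^{d-1}(\beta'-i\omega\rho')\sum_{k=1}^d\Phi_z^k\otimes\Phi_z^k,\qquad\Phi^k_z(\theta)=\theta_ke^{-i\omega\theta\cdot z},
\]
where $(\Phi\otimes\Phi)f=\ip{f}{\Phi}\Phi$. Consider the misfit $\frac12\int W(\omega)\|S'_{PP}-S_{PP}\|_{\rm HS}^2\,d\omega$ with a weight $W\ge0$. Its first-order decrease is a positive multiple of
\[
\Re\int W(\omega)\,\omega^{d-1}(\beta'+i\omega\rho')\sum_k\ip{(I-S(\omega))\Phi_z^k}{\Phi_z^k}\,d\omega .
\]

Fix a real function $A\in C_c^\infty(0,\infty)$ with $\int A^2=1$. Its support may be arbitrarily narrow. For $K\ge1$ and $b\in C^\infty(\Sp)$, set
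\[
A_K(\omega)=K^{-1/2}A(\omega/K),\qquad a_z[b](\omega,\theta)=A_K(\omega)\,b(\theta)\,e^{-i\omega\theta\cdot z}.
\]

\begin{defn}
The imaging functionals with apertures $b,b'\in C^\infty(\Sp)$ are
\[
\I_K[b,b'](z)=\ip{(I-S)a_z[b]}{a_z[b']},\qquad
\I^{(J)}[b,b']=\frac1J\sum_{j=1}^J\I_{2^j}[b,b'] .
\]
The TD functionals are $\I_K=\sum_k\I_K[\theta_k,\theta_k]$ and $\I^{(J)}=\sum_k\I^{(J)}[\theta_k,\theta_k]$.
\end{defn}

For suitable weights $W$, the TD for a trial damper is $\Re\I_K$, and the TD for a trial mass is $-\Im\I_K$. The latter is the band-averaged far-field form of the pressure functional of \cite{ABGJKW}. The same interpretation applies to $\I^{(J)}$. Since $S$ is a contraction, $|\I_K|\le2$ and $\Re\I_K\ge0$. From here on we use only the definition.

\subsection{Sensitivity analysis}

We consider search points $z\in B_R$. Fix $\varepsilon\in(0,1/4)$ and put
\[
\delta=K^{-1/2+\varepsilon},\qquad T=2R+4 .
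\]
Unless stated otherwise, $\zeta$ equals $1$ near $\overline{B_R}$ and is supported in $B_{R+1}$. The notation $\OK$ means a bound $C_NK^{-N}$ for every $N$, uniform in $z$ and in the coefficients inside $D$.

A \emph{packet along $\ell(z,\theta_0)$} is an amplitude $a=a_z[\chi]$, where $\chi$ is supported in $\{|\theta-\theta_0|\le4\delta\}$ and $|\partial^k\chi|\le C_k\delta^{-k}$ for all $k$. When discussing a packet, we use coordinates $x=(x_1,x')$ with origin $z$ and first axis $\theta_0$.

\begin{lem}\label{lem:packet}
Let $a$ be a packet and $Y=\big((x_1-t)/\delta^2,\;x'/\delta\big)$. There is $C_1$ such that, for $|Y|\ge C_1(1+|t|)$, every derivative of $u_a$ is $O(K^{-N}|Y|^{-N})$ for all $N$. In particular, every derivative of $u_a$ is
\begin{equation}\label{tail}
O(K^{-N}|t|^{-N})\quad\text{on $B_{R+1}$ for $|t|\ge T$.}
\end{equation}
\end{lem}

\begin{proof}
In the integral for $u_a$, substitute $\omega\theta=(K\eta_1,K\delta\eta')$. The phase becomes
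\[
K\delta^2\big(Y\cdot\eta-t\Psi(\eta)\big),\qquad \Psi(\eta)=\frac{|\eta'|^2}{\eta_1+(\eta_1^2+\delta^2|\eta'|^2)^{1/2}} .
\]
The variable $\eta$ stays in a fixed compact subset of $\{\eta_1>0\}$, where all derivatives of $\Psi$ are bounded. The derivatives of the amplitude are bounded by a fixed power of $K$. For $|Y|\ge C_1(1+|t|)$, each integration by parts gains a factor $(K\delta^2|Y|)^{-1}=K^{-2\varepsilon}|Y|^{-1}$. For \eqref{tail}, note that $|x_1-t|\ge|t|-2R-1$ on $B_{R+1}$.
\end{proof}

By a partition of unity, \eqref{tail} also holds for $a=a_z[b]$ with a fixed aperture $b$.

\subsubsection{Forward scattering}

\begin{lem}\label{lem:forward}
There is a constant $M$ with the following property. Let $M\delta\le s\le1$, and let $a,a'$ be packets along the same line $\ell=\ell(z,\theta_0)$.
\begin{itemize}
\item[(i)] If $\operatorname{dist}(\ell,D)\ge s$, then $\ip{(I-S)a}{a'}=\OK$.
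\item[(ii)] Suppose that $\ell$ contains a point $y$ with $B(y,2s)\subset D$. Let $\kappa>0$ satisfy
\begin{equation}\label{kappa}
\beta\ge\kappa\rho\Big[\Big(1+\frac{s}{2T}\Big)^2c^2-1\Big]\quad\text{in }D .
\end{equation}
Then, uniformly in $\kappa$,
\[
|\ip{Sa}{a'}|\le e^{-\kappa s^2/(16T)}\|a\|\|a'\|+\OK .
\]
For a cavity or a rigid inclusion, condition \eqref{kappa} is not needed.
\end{itemize}
\end{lem}

\begin{proof}
(i) Use \eqref{IS} with a cutoff supported within distance $s/2$ of $D$, whose derivatives of order $k$ are $O(s^{-k})$. If $M$ is large, Lemma \ref{lem:packet} gives $\int\|f_{a'}\|_{L^2}dt=\OK$. The claim follows from \eqref{dt}.

(ii) Let $Q_\pm$ be the sets $\{|Y|\le2C_1(1+T)\}$ at the times $t=\pm T$. They lie outside $B_{R+1}$ for large $K$. On them,
\[
|x_1\mp T|\le C_2\delta^2,\qquad|x'|\le C_2\delta .
\]
Multiply the Cauchy data of $u_a$ at time $-T$ by a cutoff that is supported in $Q_-$ and equals $1$ for $|Y|\le C_1(1+T)$. Let $v$ solve $\Pc v=0$ with these data. By Lemma \ref{lem:packet} and \eqref{energy}, $\|u[a]-v\|_E=\OK$ for $t\ge-T$. By \eqref{pprime} and \eqref{tail}, $\ip{Sa}{a'}=p(T)+\OK$. At time $T$, the wave $u_{a'}$ has energy $\OK$ outside $Q_+$. Writing $\mathfrak e=\rho|v_t|^2+\CC e(v):e(\bar v)$, we obtain
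\begin{equation}\label{reduce}
|\ip{Sa}{a'}|\le\|a'\|\Big(\int_{Q_+}\mathfrak e(T,x)\,dx\Big)^{1/2}+\OK .
\end{equation}

We next build a weight that records the delay caused by the ball about $y$. Put $\tau=s/(4T)$, $\sigma(x_1)=\max\{-1,\min\{1,(x_1-y_1)/s\}\}$, and
\[
\phi(x)=\min\Big\{2T,\ \sqrt{1-\tau^2}\,x_1+\tau\,\sigma(x_1)\,(s-|x'|)_+\Big\}.
\]
Then $|\nabla\phi|\le1$ outside the cylinder $\{|x_1-y_1|\le s,\ |x'|\le s\}$. This cylinder is contained in $D$, and in it $|\nabla\phi|\le1+2\tau$. Since $\sigma=\pm1$ on $Q_\pm$, for $M$ large we have
\begin{equation}\label{delay}
\min_{Q_+}\phi-\max_{Q_-}\phi\ \ge\ 2T-2T\tau^2-2C_2\delta^2+\tau s\ \ge\ 2T+\frac{s^2}{16T}.
\end{equation}

Test the equation for $v$ against $e^{2\kappa(\phi-t)}\bar v_t$. This gives
\[
\frac{d}{dt}\int e^{2\kappa(\phi-t)}\mathfrak e
=-2\int e^{2\kappa(\phi-t)}\Big[\kappa\mathfrak e+\beta|v_t|^2+2\kappa\Re\,\CC e(v):(\nabla\phi\otimes\bar v_t)\Big].
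\]
By the Cauchy--Schwarz inequality and the definition of $c$,
\[
2\,|\CC e(v):(\nabla\phi\otimes\bar v_t)|\le\CC e(v):e(\bar v)+\rho c^2|\nabla\phi|^2|v_t|^2 .
\]
The derivative is therefore at most
\[
2\int e^{2\kappa(\phi-t)}\big[\kappa\rho(c^2|\nabla\phi|^2-1)-\beta\big]|v_t|^2 .
\]
The bracket is nonpositive outside $D$ because $c=1$ there, and inside $D$ by \eqref{kappa}. Comparing the times $\pm T$ and using \eqref{delay}, we find
\[
\int_{Q_+}\mathfrak e(T,x)\,dx\le e^{-\kappa s^2/(8T)}\|v(-T)\|_E^2 .
\]
Since $\|v(-T)\|_E\le\|a\|+\OK$, the claim follows from \eqref{reduce}.
\end{proof}

\subsubsection{Non-forward scattering}

The next estimate covers reflections, refractions and resonances of all orders at once. It uses nothing about the scatterer except that its scattering operator is bounded.

\begin{lem}\label{lem:nonforward}
Let $B(\omega)$ be a measurable family of operators on $L^2(\Sp)$ of norm at most $2$. Let $q\ge1$ be fixed and $0<\delta_0\le1$. Let
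\[
\mu(\theta,\theta')=\sum_lf_l(\theta)\overline{f'_l(\theta')}
\]
be a finite sum of products of smooth functions. Suppose that $\mu=0$ for $|\theta-q\theta'|<\delta_0$ and that $|\partial_\theta^k\mu|\le C_0K^k$ for $k\le2$. Then
\[
N(z)=\sum_l\int A_K(\omega)^2\,\ip{B(\omega)(f_le^{-i\omega\theta\cdot z})}{f_l'e^{-iq\omega\theta\cdot z}}\,d\omega
\]
satisfies $\|N\|_{L^2(B_R)}\le C(K\delta_0)^{-1/2}$, with $C$ depending only on $C_0$, $R$ and $A$.
\end{lem}

\begin{proof}
Let $h\in L^2(B_R)$ and $\hat h(\xi)=\int he^{-i\xi\cdot z}dz$. Then
\[
\int Nh\,dz=\int A_K^2\operatorname{tr}\big(B(\omega)X_\omega\big)\,d\omega,
\]
where $X_\omega$ is the operator with kernel $\mu(\theta,\theta')\,\hat h(\omega(\theta-q\theta'))$.

Put $L=1-K^{-2}\Delta_{\Sp}$. Summing over spherical harmonics gives $\|L^{-1}\|_{\rm HS}^2\le CK^{d-1}$, because $d\le3$. Hence
\begin{equation}\label{trace}
|\operatorname{tr}(B(\omega)X_\omega)|\le2\|L^{-1}\|_{\rm HS}\|LX_\omega\|_{\rm HS}\le CK^{(d-1)/2}\|LX_\omega\|_{\rm HS}.
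\end{equation}
On the support of $A_K$, the frequency $\omega$ is comparable to $K$. The kernel of $LX_\omega$ is thus bounded by
\[
C\,\mathbf 1_{\{|\theta-q\theta'|\ge\delta_0\}}\sum_{|\alpha|\le2}\big|(\partial^\alpha\hat h)(\omega(\theta-q\theta'))\big| ,
\]
and $\|\partial^\alpha\hat h\|_{L^2}\le C\|h\|_{L^2}$ since $h$ is supported in $B_R$.

Under $d\theta\,d\theta'$, the vector $\theta-q\theta'$ has a rotation invariant law. The law $\nu$ of its length satisfies $\nu([0,r])\le Cr^{d-1}$, so $\int_{r\ge\delta_0}r^{-d}d\nu\le C/\delta_0$. For $F\in L^2(\R^d)$ and $r>0$, polar coordinates give
\[
\int A_K(\omega)^2\int_{\Sp}|F(\omega r\vartheta)|^2\,d\vartheta\,d\omega\le C(Kr)^{-d}\|F\|_{L^2}^2 .
\]
Therefore $\int A_K^2\|LX_\omega\|_{\rm HS}^2\,d\omega\le CK^{-d}\delta_0^{-1}\|h\|^2_{L^2}$. Combine this with \eqref{trace} and the Cauchy--Schwarz inequality in $\omega$. We get $|\int Nh|\le C(K\delta_0)^{-1/2}\|h\|_{L^2}$, and the lemma follows by duality.
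\end{proof}

\begin{rem}
Apply the lemma componentwise to the pressure-to-shear block of $S$, with $q=1/c_S>1$. It shows that the mixed correlation is $O(K^{-1/2})$ in $L^2(B_R)$ for every inclusion. Thus the mode coupling that distorts the image of a small inclusion \cite{ABGJKW} does not affect the limit \eqref{main}.
\end{rem}

\subsubsection{Decomposition of the image}

Let $\{\theta^i\}$ be a maximal $\delta/2$-separated subset of $\Sp$. Choose a nonnegative partition of unity $\{\chi_i\}$ with $\operatorname{supp}\chi_i\subset\{|\theta-\theta^i|\le\delta\}$ and $|\partial^k\chi_i|\le C_k\delta^{-k}$. Write $i\sim j$ when $|\theta^i-\theta^j|\le3\delta$. Each index has a bounded number of neighbors.

Fix $b$ and $b'$, and put $a_i=a_z[\chi_ib]$ and $a'_j=a_z[\chi_jb']$. For $i\sim j$, both are packets along $\ell(z,\theta^i)$, and
\begin{equation}\label{size}
\|a_i\|\|a'_j\|\le C\delta^{d-1},\qquad\sum_{i\sim j}\|a_i\|\|a_j'\|\le C .
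\end{equation}
Let $M\delta\le s\le1$, where we enlarge $M$ so that $M\ge4R+2$. Call $i$ \emph{clear} if $\ell(z,\theta^i)$ is at distance at least $s$ from $D$. Call it \emph{blocked} if this line contains a point $y$ with $B(y,2s)\subset D$. Define
\begin{equation}\label{h}
h_K(z)=\sum_{i\ \rm blocked}\ \sum_{j\sim i}\ip{Sa_i}{a'_j}.
\end{equation}
Finally, let $E_s(z)$ be the set of $\theta$ for which $\ell(z,\theta)$ passes within distance $2s$ of $D$ but contains no point $y$ with $B(y,3s)\subset D$. As $s\downarrow0$, these sets decrease to the set of directions whose line meets $\overline D$ but not $D$. By \eqref{G} and Fubini's theorem,
\begin{equation}\label{penumbra}
|E_s(z)|\to0\quad\text{as }s\to0,\quad\text{for almost every }z .
\end{equation}

\begin{prop}\label{prop:dec}
For every inclusion,
\[
\big|\I_K[b,b'](z)-m[b\bar b'](z)\big|\le|N_K(z)|+|h_K(z)|+C|E_s(z)|+\OK,
\]
where $N_K$ does not depend on $s$ and $\|N_K\|_{L^2(B_R)}\le CK^{-1/4}$.
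\end{prop}

\begin{proof}
Write $\I_K[b,b']=\sum_{i,j}\ip{(I-S)a_i}{a_j'}$, and let $N_K$ be the sum over $i\not\sim j$. Lemma \ref{lem:nonforward} applies with $q=1$, $\delta_0=\delta$ and
\[
\mu=b(\theta)\overline{b'(\theta')}\sum_{i\not\sim j}\chi_i(\theta)\chi_j(\theta').
\]
It gives $\|N_K\|_{L^2}\le C(K\delta)^{-1/2}\le CK^{-1/4}$.

Now consider the terms with $i\sim j$. The clear indices contribute $\OK$ by Lemma \ref{lem:forward}(i). If $|\theta-\theta^i|\le\delta$, corresponding points of $\ell(z,\theta)$ and $\ell(z,\theta^i)$ near $D$ are at most $s/2$ apart. Hence, if $i$ is neither clear nor blocked, the whole cap $\{|\theta-\theta^i|\le\delta\}$ lies in $E_s(z)$. There are at most $C\delta^{1-d}|E_s(z)|$ such indices. By \eqref{size}, they contribute at most $C|E_s(z)|$.

The blocked indices contribute
\[
\int_{\Sp}\Big(\sum_{i\ \rm blocked}\chi_i\Big)b\bar b'\,d\theta-h_K(z).
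\]
All lines in a blocked cap meet $D$, and no line in a clear cap does. So outside $E_s(z)$, the sum in parentheses is the indicator of $\{\theta:\ell(z,\theta)\cap D\neq\emptyset\}$. This proves the estimate.
\end{proof}

\section{Localization}\label{sec:loc}

It remains to control $h_K$, the part of the wave that emerges on its original line, on time, although that line crosses $D$.

\subsection{Case I: Slow inclusions, cavities and rigid inclusions}

\begin{thm}\label{thm:slow}
Assume \eqref{G}. Suppose that $c\le c_1<1$ almost everywhere in $D$, or that $D$ is a cavity or a rigid inclusion. Then, for all $b,b'\in C^\infty(\Sp)$,
\[
\I_K[b,b']\to m[b\bar b'],\qquad\text{and in particular}\qquad\I_K\to m,
\]
in $L^p(B_R)$ for every $p<\infty$ as $K\to\infty$. Along $K=2^j$ the convergence holds almost everywhere.

If moreover $D$ is a union of balls of radius $r_0$, for instance a $C^{1,1}$ domain, then
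\begin{equation}\label{rate}
\|\I_K-m\|_{L^2(B_R)}\le CK^{-1/4+\varepsilon}.
\end{equation}
The constant depends only on $R,r_0,c_1,\varepsilon,A$ and the background.
\end{thm}

\begin{proof}
Take $s=M\delta$. For large $K$ we have $(1+s/(2T))c_1\le1$, so \eqref{kappa} holds for every $\kappa$. Letting $\kappa\to\infty$ in Lemma \ref{lem:forward}(ii) gives $h_K=\OK$. The same is true for cavities and rigid inclusions.

Proposition \ref{prop:dec} and \eqref{penumbra} now give convergence in $L^2$. Convergence in $L^p$ follows because the functionals are uniformly bounded. Since $\sum_j\|N_{2^j}\|_{L^2}^2<\infty$, we also have $N_{2^j}\to0$ almost everywhere.

For \eqref{rate}, fix $\theta$. Let $G\subset\theta^\perp$ be the projection of the set of centers of the balls, and let $G_r$ be its $r$-neighborhood in $\theta^\perp$. If $\theta\in E_s(z)$ and $s$ is small, then $z$ projects into $G_{r_0+2s}\setminus G_{r_0-3s}$. Kneser's inequality \cite{Kneser} implies $|G_{\lambda r}|\le\lambda^{d-1}|G_r|$ for $\lambda\ge1$, so this difference has measure at most $Cs$. Hence
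\[
\int_{B_R}|E_s(z)|^2dz\le\int_{B_R}|E_s(z)|\,dz\le Cs=CMK^{-1/2+\varepsilon},
\]
and \eqref{rate} follows from Proposition \ref{prop:dec}.
\end{proof}

\subsection{Case II: Arbitrary contrast}

We now allow any tensor $\CC$ and any density $\rho$ in $D$. Some exceptional materials must be excluded, since one choice is the background itself. We therefore consider the family of densities
\[
\rho+g\mathbf 1_D,\qquad g>-\operatorname*{ess\,inf}_D\rho .
\]

\begin{thm}\label{thm:all}
Assume \eqref{G}, and let $\CC,\rho,\beta$ be arbitrary. For all $b,b'\in C^\infty(\Sp)$ and almost every $g$,
\[
\I^{(J)}[b,b']\to m[b\bar b'],\qquad\text{and in particular}\qquad\I^{(J)}\to m,
\]
as $J\to\infty$, almost everywhere in $B_R$ and in $L^p(B_R)$ for every $p<\infty$.
\end{thm}

For example, the theorem applies to a homogeneous isotropic inclusion with any Lipschitz shape, any Lam\'e parameters, and almost any density.

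The proof compares the given medium with one that has the additional damping $\eta\mathbf 1_D$, $\eta\ge0$. Denote the scattering operator of the latter by $S_{g,\eta}$.

\begin{lem}\label{lem:dep}
Let $a,a'$ be packets, or amplitudes $a_z[b],a_z[b']$ with fixed apertures.
\begin{itemize}
\item[(i)] Replacing $\rho$ by $\rho+\gamma$, with $\gamma$ supported in $B_R$, changes $\ip{Sa}{a'}$ by at most
\[
C\|\gamma\|_{L^\infty}\big(K\|a\|\|a'\|+\OK\big).
\]
Here $C$ depends on the two media only through the background and a lower bound for their densities.
\item[(ii)] The function $\ip{S_{g,\eta}a}{a'}$ is $C^1$ in $(g,\eta)$, and
\begin{equation}\label{CR}
\partial_\eta\ip{S_{g,\eta}a}{a'}=\partial_g\ip{S_{g,\eta}(ia/\omega)}{a'} .
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $u$ and $u^\gamma$ be the two total fields. Their difference solves $\Pc(u^\gamma-u)=-\gamma u^\gamma_{tt}$ and vanishes at $t=-\infty$. By \eqref{dt}, $\|u_{tt}^\gamma\|_{L^2}\le CK\|a\|$. By \eqref{total} and \eqref{tail}, its norm on $B_R$ is $O(K^{-N}|t|^{-N})$ for $t\le-T$. So \eqref{energy} gives
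\[
\|(u^\gamma-u)(t)\|_E\le C\|\gamma\|_{L^\infty}\big(K\|a\|\,(t+T)_++\OK\big).
\]
Insert this in \eqref{IS}. For $|t|\le T$ use $\|f_{a'}(t)\|_{L^2}\le C\|a'\|$, and for $|t|\ge T$ use \eqref{tail}.

(ii) The same argument applies to a change of damping, and to the time derivatives of $u$. Thus $u_t$ and $u_{tt}$ depend continuously on $(g,\eta)$ in $L^2$, with at most linear growth as $t\to+\infty$ and rapid decay on $B_R$ as $t\to-\infty$. We may therefore pass to the limit in the equations for the difference quotients. The derivatives vanish at $t=-\infty$ and solve
\[
\Pc\,\partial_gu[a]=-\mathbf 1_D\,\partial_t^2u[a],\qquad\Pc\,\partial_\eta u[a]=-\mathbf 1_D\,\partial_tu[a],
\]
where $\Pc$ has the parameters $(g,\eta)$. By \eqref{dt}, $\partial_tu[a]=\partial_t^2u[ia/\omega]$. Hence $\partial_\eta u[a]=\partial_gu[ia/\omega]$, and \eqref{IS} yields \eqref{CR}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
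Fix $s\in(0,1]$ and a smooth function $\vartheta(g)\ge0$ with compact support in the admissible range of $g$. We consider only frequencies with $M\delta\le s$. The finitely many octaves that this omits do not affect the limit. Constants may depend on $s$, $\vartheta$ and the medium, but not on $z$, $\eta$ or the frequency.

Let $h_K(g,\eta)$ be the sum \eqref{h} formed with $S_{g,\eta}$. Let $\tilde h_K(g,\eta)$ be the same sum with $a_i$ replaced by $ia_i/\omega$. For $g\in\operatorname{supp}\vartheta$, \eqref{size} and Lemma \ref{lem:dep} give
\begin{equation}\label{hb}
|h_K|\le C,\qquad|\partial_gh_K|\le CK,\qquad|\tilde h_K|\le C/K,\qquad\partial_\eta h_K=\partial_g\tilde h_K .
\end{equation}
The product $\rho c^2$ depends only on $\CC$ and is bounded. So the damped medium satisfies \eqref{kappa} with $\kappa=\eta/C$. By Lemma \ref{lem:forward}(ii), there is $c_0>0$ such that
\begin{equation}\label{absorb}
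|h_K(g,\eta)|\le C\big(e^{-c_0\eta}+K^{-1}\big).
\end{equation}

Let $1\le L\le K$, and put $\psi(g)=\vartheta(g)\overline{h_L(g,0)}$. Then $\|\psi\|_{L^1}\le C$ and $\|\psi'\|_{L^1}\le CL$. The identity in \eqref{hb} and an integration by parts in $g$ give
\[
\int\psi\,h_K(g,0)\,dg=\int\psi\,h_K(g,\eta)\,dg+\int_0^\eta\!\!\int\psi'\,\tilde h_K(g,\eta')\,dg\,d\eta' .
\]
By \eqref{hb} and \eqref{absorb}, the right side is at most $C(e^{-c_0\eta}+K^{-1}+\eta L/K)$ in modulus. Choosing $\eta=(K/L)^{1/2}$, we obtain the almost orthogonality
\begin{equation}\label{orth}
\Big|\int\vartheta(g)\,h_K(g,0)\,\overline{h_L(g,0)}\,dg\Big|\le C\,(L/K)^{1/2}.
\end{equation}

Put $H_J(g,z)=J^{-1}\sum_{j\le J}h_{2^j}(g,0)$. Expanding the square and using \eqref{orth} gives
\[
\int_{B_R}\int\vartheta\,|H_J|^2\,dg\,dz\le C/J .
\]
This bound is summable along $J=n^2$. Hence $H_{n^2}\to0$ for almost every $(g,z)$ with $\vartheta(g)>0$. The terms $h_{2^j}$ are bounded, so $|H_J-H_{n^2}|\le C/n$ for $n^2\le J<(n+1)^2$. Thus $H_J\to0$ at the same points.

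The estimate for $N_K$ in Proposition \ref{prop:dec} is uniform in $g$. Therefore $N_{2^j}\to0$ for almost every $(g,z)$. Let $s$ run through the numbers $1/n$, and let the sets $\{\vartheta>0\}$ exhaust the range of $g$. Proposition \ref{prop:dec} shows that, for almost every $(g,z)$ and every $n$,
\[
\limsup_{J\to\infty}\big|\I^{(J)}[b,b'](z)-m[b\bar b'](z)\big|\le C|E_{1/n}(z)| ,
\]
where this last constant is independent of $n$. Now apply \eqref{penumbra}, Fubini's theorem and bounded convergence.
\end{proof}

\subsection{Summary}

Define the \emph{visual hull} by $V(D)=\{z:m(z)=1\}$. It contains $D$. If some line through $z$ misses $\overline D$, then so do all nearby lines through $z$, and $z\notin V(D)$. In particular, $V(D)$ lies in the closed convex hull of $D$.

\begin{cor}\label{cor}
Let $\mathcal J$ denote $\I_K$ in Case I, or $\I^{(J)}$ for a nonexceptional $g$ in Case II. For all but countably many $\tau\in(0,1)$, the sets $\{z\in B_R:\Re\mathcal J(z)>1-\tau\}$ converge in measure to $\{m>1-\tau\}\cap B_R$. The latter decrease to $V(D)\cap B_R$ as $\tau\downarrow0$.

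If every point outside $\overline D$ lies on a line missing $\overline D$, in particular if $D$ is convex, then $D\subset V(D)\subset\overline D$.
\end{cor}

\begin{proof}
The level set $\{m=1-\tau\}$ is null for all but countably many $\tau$, and $\mathcal J\to m$ in measure. The remaining statements follow from the definition of $V(D)$ and the observation above.
\end{proof}

\begin{rem}
The proofs apply unchanged to the scalar equation of acoustics or anti-plane elasticity, once the polarization factors are deleted. The property of pressure waves that matters is that no background wave is faster.
\end{rem}

\section{Resolution}\label{sec:res}

Since $m$ is real, $-\Im\I_K$ tends to zero in $L^2(B_R)$ in Case I. The TD for a lossless trial inclusion thus carries its information on a smaller scale. We now identify that scale for reflection data. No restriction on the wave speeds in $D$ and no exceptional densities occur here.

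Let $D$ be penetrable and lossless, and let $x_0\in\partial D$. Suppose that the coefficients, evaluated at $x_0+x/K$, converge in $L^1_{\rm loc}$ to those of a medium made of two half-spaces. The half-space $\{x\cdot n>0\}$, where $|n|=1$, is filled with the background. The other is filled with a homogeneous isotropic solid of density $\rho_1$ and pressure speed $c_{P,1}$. This holds when $\partial D$ is $C^1$ near $x_0$ and the interior coefficients have isotropic limits at $x_0$.

We say that $x_0$ is \emph{visible} through $b,b'$ if there are open cones $\Gamma_\pm\subset\{x\cdot n>0\}$ with
\[
-\operatorname{supp}b\subset\Gamma_-,\qquad\operatorname{supp}b'\subset\Gamma_+,\qquad(x_0+\Gamma_\pm)\cap D=\emptyset .
\]
Put $\theta^*=\theta-2(\theta\cdot n)n$. We assume that incidence is below the critical angle, that is, $c_{P,1}|\theta-(\theta\cdot n)n|<1$ on $\operatorname{supp}b$. Let $\mathcal R(\theta)$ be the plane-wave pressure-to-pressure reflection coefficient of the two half-spaces \cite[Chapter 5]{AR}. It is real in this range, and $\mathcal R(-n)=(\rho_1c_{P,1}-1)/(\rho_1c_{P,1}+1)$.

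\begin{thm}\label{thm:res}
If $b$ and $b'$ have disjoint supports, then for every inclusion
\begin{equation}\label{thin}
\|\I_K[b,b']\|_{L^2(B_R)}\le CK^{-1/2}.
\end{equation}
If $x_0$ is as above and is visible through $b,b'$, then for each $y\in\R^d$,
\begin{equation}\label{profile}
\lim_{K\to\infty}\I_K[b,b']\Big(x_0+\frac yK\Big)
=-\iint A(\omega)^2\,\mathcal R(\theta)\,b(\theta)\overline{b'(\theta^*)}\,e^{2i\omega|\theta\cdot n|\,y\cdot n}\,d\theta\,d\omega .
\end{equation}
\end{thm}

\begin{proof}
Estimate \eqref{thin} is Lemma \ref{lem:nonforward} with $\delta_0$ fixed.

For \eqref{profile}, translate $x_0$ to the origin and dilate space and time by $K$. The functional becomes $-\ip{S^Ka}{a'}$, where $S^K$ belongs to the dilated medium and
\[
a=A(\omega)b(\theta)e^{-i\omega\theta\cdot y},\qquad a'=A(\omega)b'(\theta)e^{-i\omega\theta\cdot y}
\]
do not depend on $K$. We have used $\ip{a}{a'}=0$.

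Choose smooth functions $\zeta_\pm$, homogeneous of degree zero for $|x|\ge2$, with $1-\zeta_\pm$ supported in $\Gamma_\pm\cap\{|x|\ge1\}$. We require that, for $|x|\ge2$, $\zeta_-$ vanish near the directions $-\operatorname{supp}b$ and $\zeta_+$ vanish near the directions $\operatorname{supp}b'$. By nonstationary phase, $u_a$ decays rapidly outside every conic neighborhood of $\{(t,t\theta):\theta\in\operatorname{supp}b\}$, and similarly for $u_{a'}$. Hence
\[
f=[\Pc_0,\zeta_-]u_a\qquad\text{and}\qquad f'=[\Pc_0,\zeta_+]u_{a'}
\]
are Schwartz functions of $(t,x)$, independent of $K$.

By visibility, the total field is $u^K=(1-\zeta_-)u_a+w^K$, where $w^K$ solves the dilated equation with source $f$ and vanishes at $t=-\infty$. The pairing $\ip{u^K}{(1-\zeta_+)u_{a'}}_E$ tends to $0$ as $t\to-\infty$ and to $\ip{S^Ka}{a'}$ as $t\to+\infty$. As in \eqref{pprime},
\begin{equation}\label{local}
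-\ip{S^Ka}{a'}=\iint\partial_tu^K\cdot\overline{f'}\,dx\,dt .
\end{equation}
By \eqref{energy} and Korn's inequality, $w^K$ is bounded in $H^1$ on bounded time intervals. Its energy is uniformly bounded and decays rapidly as $t\to-\infty$, uniformly in $K$. The coefficients are bounded and converge in $L^1_{\rm loc}$. So every weak limit of $w^K$ solves the two-half-space problem with source $f$ and vanishes at $t=-\infty$. That solution is unique. Thus \eqref{local} converges to the same integral for the two half-spaces, which equals
\[
-\lim_{t\to+\infty}\ip{u^\infty(t)}{(1-\zeta_+)u_{a'}(t)}_E .
\]

It remains to compute the field $u^\infty$. Below the critical angle, each incident plane wave produces propagating reflected and transmitted waves. Their amplitudes solve a square linear system. This system is invertible: without an incident wave, the balance of energy flux forces all outgoing amplitudes to vanish. The amplitudes are therefore smooth in $\theta$.

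Superpose these plane-wave solutions. Each reflected or transmitted wave travels away from the interface, so its energy in its own half-space tends to zero as $t\to-\infty$. The superposition is therefore $u^\infty$. As $t\to+\infty$, only its reflected pressure part contributes to the pairing with $u_{a'}$. The amplitude of that part at $\theta^*$ is $\mathcal R(\theta)a(\omega,\theta)$. Since $\theta^*-\theta=2|\theta\cdot n|n$, this gives \eqref{profile}.
\end{proof}

By \eqref{thin}, the set where the reflection image exceeds a fixed level has volume $O(1/K)$, which is the volume of a layer one wavelength thick.

Formula \eqref{profile} locates such a layer. Take $b\ne0$ and $b'(\theta^*)=b(\theta)$, and suppose that $\mathcal R$ has a strict sign on $\operatorname{supp}b$. Then the modulus of the profile is maximal exactly for $y\cdot n=0$, and it decays faster than any power of $|y\cdot n|$. Its imaginary part is odd in $y\cdot n$. The rest of the inclusion has no influence on this limit.

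\section{Stability with measurement and medium noise}\label{sec:stab}

\begin{prop}
Let $z\in B_R$.
\begin{itemize}
\item[(i)] If the measured operator is $S(\omega)+\mathcal N(\omega)$, then $\I_K(z)$ changes by at most $\int A_K^2\|\mathcal N(\omega)\|\,d\omega$.
\item[(ii)] If the density has an unknown fluctuation $\gamma$ supported in $B_R$, then $\I_K(z)$ changes by at most $CK\|\gamma\|_{L^\infty}$. The constant depends only on $R$, $A$, the background and a lower bound for the densities.
\end{itemize}
\end{prop}

\begin{proof}
Part (i) follows from $\sum_k\|\Phi_z^k\|^2=1$. Part (ii) is Lemma \ref{lem:dep}(i).
\end{proof}

In (i) the noise is not amplified at any frequency. In (ii) no Born approximation is made, and the bound is unaffected by resonances of the inclusion.

Strong clutter can be treated as part of the inclusion. If it occupies a set $G$ and $D\cup G$ satisfies the hypotheses of Theorem \ref{thm:slow}, then the limiting image is $m_{D\cup G}$. With the obvious notation, $m_D\le m_{D\cup G}\le m_D+m_G$.

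\section{Conclusion}\label{sec:concl}

We have computed the high-frequency limit of the TD image for elastic inclusions of finite size, with rough coefficients and without restriction on the strength of the contrast. The limit is the fraction of lines through the search point that meet the inclusion. Its maximum set is the visual hull, so the one-step method recovers convex inclusions exactly in this limit. With reflection data, it also resolves visible boundary points at the scale of the wavelength.

The limit \eqref{main} is proved for pressure waves and uses an average over frequencies. We have not treated a single frequency, nor the shear-wave functional, for which conversion to faster waves defeats the causality argument. For fast inclusions we need many octaves and must exclude a null set of densities. It would be useful to know whether one band suffices for every homogeneous inclusion that differs from the background.

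\begin{thebibliography}{99}\small
\bibitem{Abbas} T. Abbas, S. Khan, M. Sajid, A. Wahab, and J. C. Ye, Topological sensitivity based far-field detection of elastic inclusions, arXiv:1711.09274.
\bibitem{AR} K. Aki and P. G. Richards, \emph{Quantitative Seismology}, 2nd ed., University Science Books, 2002.
\bibitem{ABGJKW} H. Ammari, E. Bretin, J. Garnier, W. Jing, H. Kang, and A. Wahab, Localization, stability, and resolution of topological derivative based imaging functionals in elasticity, SIAM J. Imaging Sci., 6 (2013); arXiv:1210.6760.
\bibitem{AGJK} H. Ammari, J. Garnier, V. Jugnon, and H. Kang, Stability and resolution analysis for a topological derivative based imaging functional, SIAM J. Control Optim., 50 (2012), 48--76.
\bibitem{BBC} C. Bellis, M. Bonnet, and F. Cakoni, Acoustic inverse scattering using topological derivative of far-field measurements-based $L^2$ cost functionals, Inverse Problems, 29 (2013), 075012.
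\bibitem{Bonnet} M. Bonnet, On the justification of topological derivative for wave-based qualitative imaging of finite-sized defects in bounded media, Engineering Computations, 39 (2022).
\bibitem{BC} M. Bonnet and F. Cakoni, Analysis of topological derivative as a tool for qualitative identification, Inverse Problems, 35 (2019); arXiv:1811.10538.
\bibitem{CCH} J. Chen, Z. Chen, and G. Huang, Reverse time migration for extended obstacles: acoustic waves, Inverse Problems, 29 (2013), 085005.
\bibitem{ES} V. Enss and B. Simon, Finite total cross-sections in nonrelativistic quantum mechanics, Comm. Math. Phys., 76 (1980), 177--209.
\bibitem{Feijoo} G. R. Feij\'oo, A new method in inverse scattering based on the topological derivative, Inverse Problems, 20 (2004), 1819--1840.
\bibitem{FPW} H. Feshbach, C. E. Porter, and V. F. Weisskopf, Model for nuclear reactions with neutrons, Phys. Rev., 96 (1954), 448--464.
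\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame, and R. Sentis, Regularity of the moments of the solution of a transport equation, J. Funct. Anal., 76 (1988), 110--125.
\bibitem{GB} B. B. Guzina and M. Bonnet, Topological derivative for the inverse scattering of elastic waves, Quart. J. Mech. Appl. Math., 57 (2004), 161--179.
\bibitem{GP} B. B. Guzina and F. Pourahmadian, Why the high-frequency inverse scattering by topological sensitivity may work, Proc. R. Soc. A, 471 (2015), 20150187.
\bibitem{Kneser} M. Kneser, \"Uber den Rand von Parallelk\"orpern, Math. Nachr., 5 (1951), 241--251.
\bibitem{Laurentini} A. Laurentini, The visual hull concept for silhouette-based image understanding, IEEE Trans. Pattern Anal. Mach. Intell., 16 (1994), 150--162.
\bibitem{LP} P. D. Lax and R. S. Phillips, \emph{Scattering Theory}, Academic Press, 1967.
\bibitem{Liu} X. Liu, A novel sampling method for multiple multiscale targets from scattering amplitudes at a fixed frequency, Inverse Problems, 33 (2017), 085011.
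\bibitem{Majda} A. Majda, A representation formula for the scattering operator and the inverse problem for arbitrary bodies, Comm. Pure Appl. Math., 30 (1977), 165--194.
\bibitem{MT} A. Majda and M. Taylor, The asymptotic behavior of the diffraction peak in classical scattering, Comm. Pure Appl. Math., 30 (1977), 639--669.
\end{thebibliography}

\end{document}
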